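\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dv}{div}
\def\half{\frac{1}{2}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\Bc{{\mathcal B}}
\def\Ec{{\mathcal E}}
\def\Fc{{\mathcal F}}
\def\Lc{{\mathcal L}}
\def\Tc{{\mathcal T}}
\def\afrak{{\mathfrak a}}
\def\bx{{\mathbf x}}
\def\bc{{\mathbf c}}
\def\bd{{\mathbf d}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Whittaker processes for non-reduced root systems\\ and the range of the geometric Pitman theorem}
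\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every reduced crystallographic root system, Chhaibi proved that a single path transform turns Brownian motion, whatever its drift, into a Doob transform of the quantum Toda Hamiltonian. The information lost by the transform is distributed according to a Landau-Ginzburg potential.

We extend both statements to the non-reduced root systems $BC_n$. The Hamiltonian then carries a free coupling constant, and we cover the whole range of this constant for which the statement can hold.

We then prove that no other case exists. An irreducible sum of exponential walls in dimension at least two admits such a transform if and only if it is the Toda potential of a crystallographic root system, reduced or not. In particular, Pitman's theorem for a non-crystallographic Coxeter group has no lifting with exponential walls, even if extra randomness is allowed.
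\end{abstract}

\tableofcontents

\section{Introduction}
Let $\afrak \approx \R^r$ be a Euclidean space, and kill a Brownian motion on $\afrak$ at the rate
\begin{equation}
\label{eq:V}
V(x) = \sum_{\alpha \in S} c_\alpha e^{-\langle \alpha, x\rangle},
\end{equation}
where $S$ is a finite set of vectors and $c_\alpha>0$. The terms of this sum act as soft walls for the cone
$$ C := \left\{ x \in \afrak \ | \ \forall \alpha \in S, \ \langle \alpha, x \rangle > 0 \right\}.$$
When the drift lies in $C$, the particle has a positive chance of living forever. Conditioned on this event it is a diffusion, studied by Baudoin and O'Connell \cite{BOC}. We ask when this diffusion can be built from the Brownian path itself, by a rule that neither looks into the future nor knows the drift.

\paragraph{On the tropical setting:}
For a hard wall on the line, the answer is Pitman's $2M-X$ theorem \cite{Pitman, RP}. Biane, Bougerol and O'Connell \cite{BBO, BBO2} extended it to the chamber of any finite Coxeter group, by composing one-dimensional Pitman transforms along a reduced word for the longest element. No crystallographic condition is needed there.

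\paragraph{On the geometric setting:}
For one exponential wall the answer is due to Matsumoto and Yor \cite{MY}, and for the simple roots of type $A$ to O'Connell \cite{OC}. Chhaibi \cite{Chh} treated the simple roots of every reduced crystallographic root system. He also identified the conditional law of the underlying geometric crystal element as the Landau-Ginzburg potential of the flag manifold. Other extensions of these theorems concern matrices and Jordan algebras \cite{RV, ABO, CD}, discrete time \cite{Herent}, or hard walls of affine type \cite{BD}. To our knowledge, no further irreducible potential \eqref{eq:V} with $r\geq 2$ was known to admit such a transform, and none was known not to.

\paragraph{On Toda lattices:}
Integrable systems suggest an answer. Following Adler and van Moerbeke \cite{AvM}, Kozlov and Treshchev \cite{KT} showed that a classical system with exponential interaction has enough polynomial integrals only if its exponents satisfy Cartan's integrality conditions. When $C \neq \emptyset$, these conditions leave one family besides the reduced root systems. It is the chain of type $BC_n$, quantized by Sklyanin \cite{Skl}:
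\begin{equation}
\label{eq:VBC}
V^\nu_n(x) := \sum_{i=1}^{n-1} e^{x_{i+1}-x_i} + \nu e^{-x_n} + 2 e^{-2x_n}.
\end{equation}
There are $n+1$ exponents in dimension $n$, so $\nu$ cannot be removed by a translation.

Several of our ingredients for this chain have precedents. Integrals over half-triangular patterns go back to Gerasimov, Lebedev and Oblezin \cite{GLO}; see also \cite{BZ}. Nteka \cite{Nteka} studied dynamics on such patterns in which every entry has its own noise. A boundary term as in \eqref{eq:VBC} appears on her intermediate rows, with a constant tied to the drift. Givental-type integrals for the $BC_n$ eigenfunctions are due to Belousov, Derkachov and Khoroshkin \cite{BDK}. Our integrand was suggested by these formulas, combined with the rank one representation of the Whittaker function by parabolic cylinder functions \cite{SGY}. Deriving a path transform from an intertwining kernel is the idea behind the stochastic B\"acklund transformations of \cite{OC2}.

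\paragraph{Results:}
\begin{itemize}
\item For all $n \geq 1$ and $\nu \geq -1$, we construct a deterministic path transform $\Tc^\nu$ which maps Brownian motion with any drift to a Doob transform of $\half\Delta - V_n^\nu$ (Theorem \ref{thm:markov}). The case $\nu=0$ is Chhaibi's transform of type $C_n$. The bound $\nu \geq -1$ is optimal.
\item The conditional law of the accompanying pattern is an explicit potential of Landau-Ginzburg type (Theorem \ref{thm:conditional}).
\item An irreducible potential \eqref{eq:V} with $r \geq 2$ admits a transform of this kind if and only if it is covered by \cite{Chh} or is of type $BC_r$ (Theorem \ref{thm:classification}). Nothing is assumed about the form of the transform.
\end{itemize}

\section{Preliminaries}

\subsection{Exponential potentials}
An \emph{exponential potential} is a function \eqref{eq:V} such that all $c_\alpha>0$, the set $S$ spans $\afrak$, and $C \neq \emptyset$. It is \emph{irreducible} if $S$ is not the union of two non-empty, mutually orthogonal subsets. An irreducible exponential potential is a \emph{Toda potential} in either of the following cases:
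\begin{itemize}
\item $S$ is a simple system of a reduced crystallographic root system;
\item up to a common factor, $S = \{e_1-e_2, \dots, e_{r-1}-e_r, e_r, 2e_r\}$ for an orthonormal basis $(e_i)$. This is type $BC_r$.
\end{itemize}

We write $\N=\{0,1,\dots\}$, and $W^{(\mu)}_t = W_t + \mu t$ for Brownian motion with drift $\mu$, started at $0$. For $V$ smooth and bounded below, set
$$ H := \half \Delta - V, \qquad P_t F(x) := \E\left( e^{-\int_0^t V(x+W_s) ds} F(x+W_t) \right).$$
If $\psi>0$ and $P_t \psi = e^{t|\mu|^2/2}\psi$, the \emph{Doob transform by $\psi$} is the Markov semigroup $e^{-t|\mu|^2/2}\psi^{-1} P_t \psi$. Its generator is $\half\Delta + \langle \nabla \log\psi, \nabla\rangle$. For an exponential potential and $\mu \in C$, such a function is
\begin{equation}
\label{eq:phi}
\varphi_\mu(x) := e^{\langle \mu, x\rangle}\, \E \exp\left( -\int_0^\infty V(x+W^{(\mu)}_t) dt \right).
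\end{equation}
The Doob transform by $\varphi_\mu$ describes Brownian motion with drift $\mu$ conditioned to survive. We call it the \emph{Whittaker process} of $V$.

\subsection{Pitman transforms}
\begin{definition}
A Pitman transform for $V$ is a measurable map $\Tc$, from continuous paths $[0,\infty) \to \afrak$ started at $0$ to continuous paths $(0,\infty) \to \afrak$, such that:
\begin{itemize}
\item $\Tc\pi(t)$ depends only on the restriction of $\pi$ to $[0,t]$;
\item for every $\mu \in C$, the process $\Tc W^{(\mu)}$ is Markov, and its semigroup is the Doob transform by $\varphi_\mu$.
\end{itemize}
A randomized Pitman transform may also use a random element independent of $W$, whose law does not depend on $\mu$.
\end{definition}

By Brownian scaling, the existence of a Pitman transform is unaffected by the change $V(x) \to \lambda^2 V(\lambda x + x_0)$, for $\lambda>0$. The following statement is contained in Theorems 3.1 and 3.8 of \cite{Chh}.

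\begin{thm}[Chhaibi]
\label{thm:chhaibi}
Let $S$ be a simple system of a reduced crystallographic root system, and $c_\alpha = \half|\alpha|^2$. Put
$$ \Tc_\alpha \pi(t) := \pi(t) + \frac{2\alpha}{|\alpha|^2} \log \int_0^t c_\alpha e^{-\langle \alpha, \pi(s)\rangle} ds .$$
The composition $\Tc_{w_0}$ of the $\Tc_\alpha$ along a reduced word for the longest element of the Weyl group is a Pitman transform for $V$.
\end{thm}

\subsection{Hermite functions}
For $\nu>0$ and $s>0$, let
\begin{equation}
\label{eq:hermite}
h_\nu(s) := \frac{2^\nu}{\Gamma(\nu)} \int_0^\infty \tau^{\nu-1} e^{-\tau^2 - 2s\tau} d\tau .
\end{equation}
Differentiation and integration by parts give
\begin{equation}
\label{eq:hermite_rec}
h_\nu' = -\nu h_{\nu+1}, \qquad h_\nu = s h_{\nu+1} + \frac{\nu+1}{2} h_{\nu+2}.
\end{equation}
The second relation continues $h_\nu$ analytically to all $\nu$, and both relations persist. We have $h_0 = 1$ and $h_{-1}(s) = s$.

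\begin{lemma}
\label{lemma:hermite}
For $\nu \geq -1$, the function $h_\nu$ is positive and satisfies $h_\nu'' - 2s h_\nu' = 2\nu h_\nu$. The function $\varrho_\nu(s) := -s h_\nu'(s)/h_\nu(s)$ is bounded by $|\nu|$ in absolute value, and is Lipschitz in $\log s$.
\end{lemma}
\begin{proof}
The equation follows from \eqref{eq:hermite_rec}, and so does $h_\nu \geq s h_{\nu+1} > 0$. Hence $\varrho_\nu = \nu s h_{\nu+1}/h_\nu$ obeys the stated bound. Finally $s \varrho_\nu' = \varrho_\nu(1 - \varrho_{\nu+1} + \varrho_\nu)$ is bounded.
\end{proof}

\subsection{Landau-Ginzburg potentials of type \texorpdfstring{$BC_n$}{BC}}
Fix $n \geq 1$ and $\nu \geq -1$. A \emph{pattern} is a family $\bx = (x^k, u^k)_{1 \leq k \leq n}$ with $x^k, u^k \in \R^k$. Let $\Bc(\lambda) \approx \R^{n^2}$ be the set of patterns with top row $x^n = \lambda$, and let $\omega$ be its Lebesgue measure.

When the level $k$ is fixed, we abbreviate $x = x^k$, $u = u^k$ and $y = x^{k-1}$, with the convention $e^{-y_0} = 0$. At level $k$, define
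$$ a_i := e^{-u_i}\left( e^{x_{i+1}} + e^{y_i} \right) \ \ (i<k), \qquad a_k := e^{-u_k}, \qquad b_i := e^{u_i}\left( e^{-x_i} + e^{-y_{i-1}} \right) \ \ (i \leq k),$$
$$ f_k := \sum_{i<k} (a_i + b_i) + a_k^2 + b_k^2, \qquad K_k := e^{-f_k}\, h_\nu(a_k+b_k).$$
Set $f := \sum_k f_k$ and $K := \prod_k K_k$. The \emph{weight} $\wt(\bx) \in \R^n$ has coordinates
\begin{equation}
\label{eq:weight}
\wt(\bx)_{n-k+1} := \sum_{i=1}^k \log\frac{b_i}{a_i} = 2\sum_{i=1}^k u_i - \sum_{i=1}^k x_i - \sum_{i=1}^{k-1} y_i .
\end{equation}
The \emph{Whittaker function} of type $BC_n$ is
$$ \psi_\mu(\lambda) := \int_{\Bc(\lambda)} e^{\langle \mu, \wt(\bx) \rangle} K(\bx)\, \omega(d\bx).$$
For $\nu>0$, inserting \eqref{eq:hermite} turns this into a toric integral in $n^2+n$ variables, whose superpotential is a Laurent polynomial with positive coefficients.

\subsection{The path transform}
\label{subsection:transform}
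Write
$$ I(\phi)(t) := \log \int_0^t e^{\phi(s)} ds, \qquad G(a,b) := \frac{a\, \varrho_\nu(a+b)}{2(a+b)} .$$
Given a continuous path $\pi$ in $\R^n$, we build a path of patterns one level after the other. The inputs at level $k$ are $w := \pi_{n-k+1}$ and the path $y = x^{k-1}$. Starting from $v_0 := w$, the outputs $u$ and $x$ are given by
\begin{align}
u_i &= v_{i-1} + I(y_i - v_{i-1}), & v_i &= v_{i-1} + y_i - u_i && (i = 1, \dots, k-1), \label{eq:sweep1}\\
u_k &= v_{k-1} + \Theta + \tfrac12 I(\log 2 - 2v_{k-1} - 2\Theta), & v'_k &= 2u_k - v_{k-1}, \label{eq:wall}\\
v'_i &= u_i + I(v'_{i+1} - u_i), & x_{i+1} &= u_i + v'_{i+1} - v'_i && (i = k-1, \dots, 1), \label{eq:sweep2}
\end{align}
and $x_1 = v'_1$. The real path $\Theta$ is determined by the feedback equation
\begin{equation}
\label{eq:feedback}
\Theta(t) = \int_0^t G\big(a_k(s), b_k(s)\big) ds .
\end{equation}
Lemma \ref{lemma:wellposed} shows that this system has a unique solution $(\bx_t(\pi))_{t>0}$. We define $\Tc^\nu\pi(t)$ as the top row of $\bx_t(\pi)$.

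For $\nu=0$ we have $\Theta=0$. Level $k$ is then the composition of the $\Tc_\alpha$ of type $C_n$ along the word $(n-k+1, \dots, n, \dots, n-k+1)$, so that $\Tc^0 = \Tc_{w_0}$.

\section{Main results}

\subsection{The Whittaker process of type \texorpdfstring{$BC_n$}{BC}}
\begin{thm}
\label{thm:markov}
Let $V = V^\nu_n$ with $n \geq 1$ and $\nu \geq -1$, and let $\mu \in \R^n$. Then $\psi_\mu$ is finite and $P_t\psi_\mu = e^{t|\mu|^2/2}\psi_\mu$. The process
$$ \Lambda_t := \Tc^\nu W^{(\mu)}(t), \qquad t>0,$$
is the diffusion with generator
$$ \psi_\mu^{-1}\left( \half\Delta - V_n^\nu - \frac{|\mu|^2}{2} \right)\psi_\mu = \half\Delta + \langle \nabla\log\psi_\mu, \nabla \rangle .$$
If $\nu \geq 0$ and $\mu \in C$, then $\psi_\mu$ is proportional to $\varphi_\mu$. Thus $\Tc^\nu$ is a Pitman transform for $V_n^\nu$ when $\nu\geq0$.
\end{thm}
\begin{proof}
Subsection \ref{subsection:entrance}.
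\end{proof}

The range of $\nu$ cannot be enlarged.
\begin{proposition}
If $\nu<-1$, the equation $(\half\Delta - V_n^\nu)\psi = 0$ has no positive solution.
\end{proposition}
\begin{proof}
A positive solution would give $\int (\half|\nabla\phi|^2 + V_n^\nu \phi^2) = \half\int \psi^2|\nabla(\phi/\psi)|^2 \geq 0$ for every test function $\phi$. On the other hand, $\exp(-2e^{-s} + \frac{\nu+1}{2}s)$ is a square integrable eigenfunction of $\half\partial_s^2 - V_1^\nu$, with eigenvalue $(\nu+1)^2/8>0$. Take a truncation of it in the variable $x_n$. Multiply by wide bump functions of $x_1, \dots, x_{n-1}$, placed so that all $x_i - x_{i+1}$ are large. The resulting $\phi$ makes the integral negative.
\end{proof}

\subsection{The Landau-Ginzburg potential as a conditional law}
\begin{thm}
\label{thm:conditional}
In the setting of Theorem \ref{thm:markov}, let $\Fc^\Lambda_t := \sigma(\Lambda_s ; 0<s\leq t)$. For every $t>0$,
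$$ \P\left( \bx_t(W^{(\mu)}) \in d\bx \ \middle| \ \Fc_t^\Lambda, \ \Lambda_t = \lambda \right) = \frac{1}{\psi_\mu(\lambda)} e^{\langle \mu, \wt(\bx)\rangle} K(\bx)\, \omega(d\bx) \quad \text{on } \Bc(\lambda).$$
Moreover, the weight of $\bx_t(W^{(\mu)})$ is $W_t^{(\mu)}$.
\end{thm}
\begin{proof}
Subsection \ref{subsection:entrance}.
\end{proof}

\begin{example}
Take $n=1$, $\nu=-1$ and $\mu=0$. The feedback is then explicit:
$$ \Theta_t = -\half\int_0^t \frac{ds}{1+e^{W_s}}, \qquad \Lambda_t = W_t + 2\Theta_t + \log\left( 2\int_0^t e^{-2W_s - 2\Theta_s} ds \right).$$
Here $\psi_0(x)$ is proportional to $\exp(-2e^{-x})$, so the process $e^{\Lambda_t}$ has the law of $2\int_0^t e^{W_t-W_s}ds$. Given $\Fc_t^\Lambda$, the variable $\sinh(W_t/2)$ is a centered Gaussian with variance $e^{\Lambda_t}/8$. This recovers Bougerol's identity \cite{Bou}.
\end{example}

\subsection{The range of the geometric Pitman theorem}
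\begin{thm}
\label{thm:classification}
Let $V$ be an irreducible exponential potential in dimension $r \geq 2$. The following are equivalent.
\begin{itemize}
\item[(i)] $V$ has a Pitman transform.
\item[(ii)] $V$ has a randomized Pitman transform.
\item[(iii)] There are a function $Z : C \to (0,\infty)$ and positive measures $(D^x)_{x \in \afrak}$ on $\afrak$ such that
$$ Z(\mu)\varphi_\mu(x) = \int_\afrak e^{\langle \mu, y\rangle} D^x(dy) \qquad (\mu \in C, \ x \in \afrak).$$
\item[(iv)] $V$ is a Toda potential, of reduced type or of type $BC_r$.
\end{itemize}
\end{thm}
\begin{proof}
If (iv) holds, a dilation and a translation bring $V$ to the form of Theorem \ref{thm:chhaibi}, or to $V_r^\nu$ with $\nu>0$. So (i) follows from Theorems \ref{thm:chhaibi} and \ref{thm:markov}. Clearly (i) implies (ii). The two remaining implications are proved in Section \ref{section:obstruction}.
\end{proof}

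The measures in (iii) play the role of the geometric Duistermaat-Heckman measures of \cite{Chh}. The next statement should be compared with the tropical results of \cite{BBO, BBO2}.

\begin{corollary}
Suppose $C$ is a chamber of type $H_3$, $H_4$, or $I_2(m)$ with $m=5$ or $m \geq 7$. Then no exponential potential with cone $C$ has a Pitman transform, randomized or not.
\end{corollary}

\begin{rmk}
The obstruction comes from the interaction of two non-parallel walls, and is absent when $r=1$. We do not classify the potentials of rank one.
\end{rmk}

\subsection{Outline of paper and strategy of proof}
\begin{itemize}
\item Section \ref{section:identity} proves a differential identity for $K$. It takes the place of the Lie group in \cite{Chh}.
\item Section \ref{section:intertwining} combines this identity with Girsanov's theorem, and gives the filtering formula for a finite starting point.
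\item Section \ref{section:asymptotics} sends the starting point to infinity. Since $G$ is bounded, the singularity at time zero is the same as in type $C_n$.
\item Section \ref{section:obstruction} expands $\varphi_\mu$ far along one wall. The other walls generally produce a wave whose momentum is the square root of a polynomial in $\mu$. A Laplace transform has no branch point, so this wave must be absent. Its absence forces Cartan's integrality conditions.
\end{itemize}

\section{Properties of the Landau-Ginzburg potential}
\label{section:identity}

\subsection{Coordinates}
At level $k$, put
$$ \zeta_i := x_{i+1} - y_i \quad (i<k), \qquad \xi_i := \log b_i \quad (i \leq k).$$
Let $\eta \in \R^{n^2}$ collect these variables over all levels. Given $x$, the $\zeta_i$ determine $y$, and $\xi_i - u_i$ depends only on $(x,y)$. Hence $(x^n,\eta)$ are global coordinates on patterns, and $\omega = d\eta$. Derivatives in the top row will always be taken at fixed $\eta$. Set also
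$$ p_i := \frac{e^{\zeta_i}}{1+e^{\zeta_i}} \quad (0<i<k), \qquad p_0 := 0, \qquad p_k := \half,$$
$$ g_i := a_i \quad (0<i<k), \qquad g_0 := 0, \qquad g_k := 2a_k^2 + 2G(a_k,b_k).$$
Thus $g_i = -a_i\partial_{a_i}\log K_k$ for $1\leq i\leq k$. Let $B(x^n,\eta)$ be the vector field in $\eta$ whose components at level $k$ are
\begin{equation}
\label{eq:B}
B_{\zeta_i} := g_{i+1} - g_i, \qquad B_{\xi_i} := -(p_i - p_{i-1})g_i .
\end{equation}

\subsection{A divergence identity}
\begin{proposition}
\label{prop:divergence}
Let $H = \half\Delta - V_n^\nu$ act on the top row. Then
$$ HK + \dv_\eta(BK) = 0 .$$
\end{proposition}
\begin{proof}
We argue by induction on the number $k$ of levels, starting from the empty pattern with $K=1$ and $V_0^\nu=0$. Write $K = K_kK'$, where $K'$ involves only the lower levels. At level $k$, let $\ell_i := -\log(a_ib_i)$. With $e^{\zeta_0}=0$, we have
$$ \ell_i = x_i - x_{i+1} - \log(1+e^{\zeta_{i-1}}) - \log(1+e^{-\zeta_i}) \quad (i<k), \qquad \ell_k = x_k - \log(1+e^{\zeta_{k-1}}).$$
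View $K_k$ as a function of $(\ell,\xi)$, and write $\partial_i := \partial_{\ell_i}$ and $\partial_0 := 0$. On functions of $(\ell,\xi)$,
$$ \partial_i = -a_i\partial_{a_i}, \qquad \partial_i - \partial_{\xi_i} = -b_i\partial_{b_i}, \qquad \partial_{x_i} = \partial_i - \partial_{i-1}, \qquad \partial_{\zeta_i} = (1-p_i)\partial_i - p_i\partial_{i+1}.$$
In particular,
\begin{equation}
\label{eq:gradient}
\partial_{x_i}\log K_k = g_i - g_{i-1}, \qquad B_{\zeta_i}K_k = \partial_{x_{i+1}}K_k, \qquad B_{\xi_i}K_k = -(p_i-p_{i-1})\partial_iK_k .
\end{equation}

The factor $K'$ depends on $(x,\zeta)$ only through $y_i = x_{i+1}-\zeta_i$. The cross terms $\partial_{x_{i+1}}K_k\,\partial_{y_i}K'$ therefore occur with opposite signs in $\half\Delta K$ and in $\dv_\eta(BK)$. By the induction hypothesis, it remains to prove that
\begin{equation}
\label{eq:onestep}
\left( \half\Delta_x + \sum_{i<k}\partial_{\zeta_i}\partial_{x_{i+1}} - \sum_{i \leq k}(p_i-p_{i-1})\partial_{\xi_i}\partial_i \right)K_k = \left( V_k^\nu(x) - V_{k-1}^\nu(y) \right)K_k .
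\end{equation}
Now $\half\partial_{x_{i+1}}^2 + \partial_{\zeta_i}\partial_{x_{i+1}} = (\half - p_i)(\partial_{i+1}^2 - \partial_i^2)$. Summing over $i<k$ and adding $\half\partial_{x_1}^2$ gives $\sum_{i\leq k}(p_i-p_{i-1})\partial_i^2$. So the left side of \eqref{eq:onestep} equals
$$ \sum_{i \leq k}(p_i - p_{i-1})\, a_ib_i\, \partial_{a_i}\partial_{b_i}K_k .$$
For $i<k$ we have $\partial_{a_i}\partial_{b_i}K_k = K_k$, and
$$ (p_i - p_{i-1})a_ib_i = \big( p_i(1-p_{i-1}) - (1-p_i)p_{i-1} \big)a_ib_i = e^{x_{i+1}-x_i} - e^{y_i - y_{i-1}} .$$
For $i=k$, Hermite's equation gives $\partial_{a_k}\partial_{b_k}K_k = (2\nu + 4a_kb_k)K_k$. Moreover
$$ a_kb_k = e^{-x_k} + e^{-y_{k-1}}, \qquad (1-2p_{k-1})a_kb_k = e^{-x_k} - e^{-y_{k-1}} .$$
The term $i=k$ is therefore $K_k$ times
$$ \nu\left( e^{-x_k} - e^{-y_{k-1}} \right) + 2\left( e^{-2x_k} - e^{-2y_{k-1}} \right).$$
Adding up these contributions proves \eqref{eq:onestep}.
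\end{proof}

\subsection{Integrability and the minimum of \texorpdfstring{$f$}{f}}
\begin{lemma}
\label{lemma:f}
Each $\psi_\mu$ is finite and of class $C^2$, and $H\psi_0=0$. On each $\Bc(\lambda)$, the function $f$ has a unique minimizer, and this minimizer has weight zero.
\end{lemma}
\begin{proof}
The function $f$ is a positive combination of exponentials of linear forms. Up to positive factors, these forms include, at each level,
$$ u_i - x_i, \qquad x_{i+1}-u_i, \qquad -u_k, \qquad y_i-u_i, \qquad u_{i+1}-y_i .$$
If $x^n=0$ and all these forms are nonpositive, then the pattern vanishes. Hence $f \geq ce^{c|\eta|}$ for some $c>0$, locally uniformly in $x^n$.

By Lemma \ref{lemma:hermite}, the factors $h_\nu(a_k+b_k)$ grow at most exponentially in $|\eta|$. So do the first two derivatives of $\log K$, the field $B$ and its first derivatives. We may thus differentiate under the integral defining $\psi_\mu$. Integrating Proposition \ref{prop:divergence} in $\eta$ gives $H\psi_0=0$.

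On $\Bc(\lambda)$, the function $f$ is proper and strictly convex in the entries of the pattern, so it has a unique minimizer. Reflecting each $u_i$ about a suitable point, with all the rows $x^k$ fixed, exchanges $a_i$ and $b_i$. This involution preserves $f$ and changes the sign of the weight. It must fix the minimizer.
\end{proof}

\section{Intertwining}
\label{section:intertwining}

\subsection{The flow on patterns}
The system of Subsection \ref{subsection:transform} can also be started from a given pattern $\bx(0)$. For $\pi(0)=0$, drive it by the path $\wt(\bx(0)) + \pi$, and replace each occurrence of $I$ by
$$ I_\varepsilon(\phi)(t) := \log\left( \varepsilon + \int_0^t e^{\phi(s)}ds \right),$$
with its own constant $\varepsilon>0$. The linear relations in \eqref{eq:sweep1}--\eqref{eq:sweep2} determine the $v_i(0)$ and $v_i'(0)$. Given these relations, the equality $x_1=v_1'$ says exactly that $w$ is given by \eqref{eq:weight}. There is thus one choice of the constants $\varepsilon$ for which all the equations hold at $t=0$.

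Let $\bd$ be the pattern with entries
$$ x^k_i = 2(k-i)+1, \qquad u^k_i = 2(k-i) \quad (i<k), \qquad u^k_k = \tfrac12 .$$

\begin{lemma}
\label{lemma:wellposed}
Let $\pi$ be a continuous path with $\pi(0)=0$.
\begin{itemize}
\item[(a)] The system \eqref{eq:sweep1}--\eqref{eq:feedback} has a unique solution for $t>0$. Started from any pattern, it has a unique solution for $t\geq0$. These solutions do not anticipate $\pi$, and their weight is the driving path.
\item[(b)] Let $\delta \to 0$ along a sequence. Consider initial patterns $\bx^\delta(0) = \bd\log\delta + O(1)$ whose weights tend to $0$. Then $\bx^\delta(t) \to \bx_t(\pi)$ for every $t>0$.
\end{itemize}
\end{lemma}
\begin{proof}
We work on $(0,T]$, by induction on the level. We let $\delta=0$ stand for the system with all $\varepsilon=0$. Say that a family of paths $\phi^\delta$ has \emph{degree} $d$ if $\phi^\delta(t) - d\log(t+\delta)$ is bounded, uniformly in $t$ and $\delta$. If $d \geq 0$ and $\varepsilon \asymp \delta^{d+1}$, then $e^{\phi^\delta}$ is uniformly bounded and $I_\varepsilon(\phi^\delta)$ has degree $d+1$.

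First regard $\Theta$ as a given, uniformly bounded family of continuous paths. The input $w$ has degree $0$, and $y_i$ has degree $2(k-i)-1$ by induction. Going through the equations in order, we find that $v_i$ has degree $-i$ and that $v_i'$ has degree $2k-i$. The degrees of $u_i$ and $x_i$ are the entries of $\bd$. The arguments of $I$ in \eqref{eq:sweep1}, \eqref{eq:wall} and \eqref{eq:sweep2} have degrees $2k-i-2$, $2k-2$ and $i-1$. These are nonnegative, so all integrals converge. In (b), the hypothesis on $\bx^\delta(0)$ gives each $\varepsilon$ the required order.

For all $\varepsilon \geq 0$,
$$ |I_\varepsilon(\phi) - I_\varepsilon(\tilde\phi)|(t) \leq \sup_{0<s \leq t}|\phi - \tilde\phi|(s).$$
By Lemma \ref{lemma:hermite}, $G(a_k,b_k)$ is a bounded Lipschitz function of $(u_k,x_k,y_{k-1})$. Replacing $\Theta$ by $\tilde\Theta$ therefore changes the right side of \eqref{eq:feedback} by at most a constant times $\int_0^t \sup_{(0,s]}|\Theta-\tilde\Theta|\,ds$. Picard iteration proves (a).

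For (b), the paths $\Theta^\delta$ are uniformly Lipschitz, so they converge uniformly along subsequences. By dominated convergence, all the other variables then converge for $t>0$. The limit solves the system with $\varepsilon=0$, and uniqueness concludes.
\end{proof}

We now differentiate \eqref{eq:sweep1}--\eqref{eq:feedback}. For $0<i<k$ we have $(1-p_i)g_i = e^{y_i-u_i}$ and $p_ig_i = e^{x_{i+1}-u_i}$. Writing $dy_0$ for $dw$, we obtain for $1 \leq i \leq k$
\begin{align*}
du_i &= dy_{i-1} + \big( (1-p_i)g_i - (1-p_{i-1})g_{i-1} \big)dt,\\
dx_i &= du_i + \big( p_ig_i - p_{i-1}g_{i-1} \big)dt .
\end{align*}
Hence $dx_i = dy_{i-1} + (g_i-g_{i-1})dt$, and
$$ d\xi_i = (1-p_{i-1})\,d(u_i-x_i) + p_{i-1}\,d(u_i-y_{i-1}) = -(p_i-p_{i-1})g_i\,dt .$$
By \eqref{eq:B} and \eqref{eq:gradient}, the top row $X$ and the coordinates $\eta$ therefore satisfy
\begin{equation}
\label{eq:sde}
dX = d\pi + \nabla_x\log K(X,\eta)\,dt, \qquad d\eta = B(X,\eta)\,dt .
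\end{equation}

\subsection{Filtering from a finite starting point}
\begin{proposition}
\label{prop:finite}
Let $\bx(0)$ have law $K\omega/\psi_0(x)$ on $\Bc(x)$, and take for $\pi$ an independent Brownian motion without drift. For $t>0$ and every measurable $\Phi \geq 0$,
\begin{equation}
\label{eq:finite}
\E\,\Phi(X_{[0,t]},\eta_t) = \frac{1}{\psi_0(x)}\, \E\left( e^{-\int_0^t V_n^\nu(x+W_s)ds} \int \Phi(x+W_{[0,t]},\eta)\,K(x+W_t,\eta)\,d\eta \right).
\end{equation}
Thus $X$ is Markov, and its semigroup is the Doob transform by $\psi_0$. Given $X_{[0,t]}$, the variable $\eta_t$ has density $K(X_t,\cdot)/\psi_0(X_t)$.
\end{proposition}
\begin{proof}
Fix $\eta_0$. The second equation in \eqref{eq:sde} defines $\eta$ as a functional of the path $X$, up to an explosion time. For the solution of \eqref{eq:sde}, Lemma \ref{lemma:wellposed} rules out explosion. Apply Girsanov's theorem on the event that $(X,\eta)$ stays in a compact set up to time $t$, and let the compact set grow. This shows that the law of $X_{[0,t]}$ has a density with respect to Wiener measure started at $x$. The density vanishes on the paths for which $\eta$ has exploded by time $t$. On the other paths, It\^o's formula shows that it equals
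$$ \frac{K(X_t,\eta_t)}{K(x,\eta_0)}\exp\left( -\int_0^t \frac{\half\Delta K + \langle B,\nabla_\eta K\rangle}{K}(X_s,\eta_s)\,ds \right).$$
By Proposition \ref{prop:divergence}, this is
$$ \frac{K(X_t,\eta_t)}{K(x,\eta_0)}\; e^{-\int_0^t V_n^\nu(X_s)ds}\; e^{\int_0^t \dv_\eta B(X_s,\eta_s)ds}.$$
For a fixed path $X$, the last factor is the Jacobian of the injective map $\eta_0 \mapsto \eta_t$. Integrate against $K(x,\eta_0)d\eta_0/\psi_0(x)$ and change variables. Since the map may fail to be onto, this gives \eqref{eq:finite} with $\leq$ in place of equality.

For $\Phi=1$, the left side is $1$ and the right side is $P_t\psi_0(x)/\psi_0(x)$. The latter is at most $1$, because $H\psi_0=0$ and a positive local martingale is a supermartingale. The two measures are therefore equal.
\end{proof}

The weight at time $t$ is $\wt(\bx(0))+\pi(t)$. Taking $\Phi = e^{\langle\mu,\wt\rangle}$ in \eqref{eq:finite} thus gives
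\begin{equation}
\label{eq:invariance}
P_t\psi_\mu = e^{t|\mu|^2/2}\psi_\mu \qquad (\mu \in \R^n).
\end{equation}

\section{Asymptotics}
\label{section:asymptotics}

\subsection{Concentration of the initial pattern}
\begin{lemma}
\label{lemma:concentration}
Let $x_\delta$ be the top row of $\bd\log\delta$, and let $\bx^\delta(0)$ have law $K\omega/\psi_0(x_\delta)$ on $\Bc(x_\delta)$. As $\delta \to 0$, the pattern $\bx^\delta(0) - \bd\log\delta$ converges in probability to the minimizer of $f$ on $\Bc(0)$. Moreover $\wt(\bx^\delta(0)) \to 0$ in probability.
\end{lemma}
\begin{proof}
Translation by $\bd\log\delta$ multiplies $a_i$ and $b_i$ by $\delta^{-1}$ if $i<k$, and by $\delta^{-1/2}$ if $i=k$. So it preserves the weight and multiplies $f$ by $\delta^{-1}$. The recentered pattern has a density proportional to $e^{-f/\delta + R_\delta}$ on $\Bc(0)$, where
$$ R_\delta := \sum_k \log h_\nu\left( \delta^{-1/2}(a_k+b_k) \right).$$
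By Lemma \ref{lemma:hermite}, $R_\delta$ is Lipschitz, uniformly in $\delta$. Laplace's method and Lemma \ref{lemma:f} give the result.
\end{proof}

\subsection{Entrance from infinity}
\label{subsection:entrance}
\begin{proof}[Proof of Theorems \ref{thm:markov} and \ref{thm:conditional}]
\emph{Zero drift.} Run the process of Proposition \ref{prop:finite} from $x=x_\delta$, with the same Brownian motion $W$ for all $\delta$. By Lemmas \ref{lemma:concentration} and \ref{lemma:wellposed}, we have $\bx^\delta(t) \to \bx_t(W)$ in probability for each $t>0$.

Test the Markov property and the filtering formula of Proposition \ref{prop:finite} against compactly supported continuous functions, at finitely many positive times. Both the semigroup and the kernel $K/\psi_0$ send such functions to bounded continuous functions. The two identities therefore pass to the limit. This proves the Markov property and the conditional law for $\mu=0$.

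\emph{General drift.} By Cameron-Martin, adding the drift $\mu$ multiplies the law on $[0,t]$ by
$$ e^{\langle\mu,W_t\rangle - t|\mu|^2/2} = e^{\langle\mu,\wt(\bx_t(W))\rangle - t|\mu|^2/2}.$$
Given $\Fc_t^\Lambda$, this density has conditional expectation $e^{-t|\mu|^2/2}\psi_\mu(\Lambda_t)/\psi_0(\Lambda_t)$. With \eqref{eq:invariance}, this identifies the semigroup of $\Lambda$ as the Doob transform by $\psi_\mu$. Bayes' formula gives Theorem \ref{thm:conditional}.

\emph{Comparison with $\varphi_\mu$.} Let $\nu \geq 0$ and $\mu_1>\dots>\mu_n>0$. We claim that $\phi(x) := e^{-\langle\mu,x\rangle}\psi_\mu(x)$ is bounded. At the top level,
$$ \wt(\bx)_1 = \sum_i(2\xi_i+\ell_i) \leq x_1 + 2\sum_i\xi_i - \sum_i|\zeta_i| .$$
Also $h_\nu$ is bounded. Integrate out the lower levels, and use the claim for $n-1$. We find that $\phi(x)$ is at most a constant times
$$ \int e^{2\mu_1\xi_n - e^{2\xi_n}} \prod_{i<n} e^{2\mu_1\xi_i - e^{\xi_i}}\, e^{-\mu_1|\zeta_i| - \mu_{i+1}\zeta_i}\; d\xi\, d\zeta < \infty .$$
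This proves the claim.

By \eqref{eq:invariance}, the process $e^{-\int_0^t V(x+W_s^{(\mu)})ds}\phi(x+W_t^{(\mu)})$ is a bounded martingale. The integral converges as $t\to\infty$, so $\phi(x+W^{(\mu)}_t)$ converges almost surely. The limit is a shift-invariant functional of the path. It is therefore a constant independent of $x$, since the bounded harmonic functions of Brownian motion with drift are constant. Taking expectations gives $\psi_\mu = \mathrm{const}\cdot\varphi_\mu$.
\end{proof}

\section{The obstruction for other potentials}
\label{section:obstruction}

\subsection{From path transforms to Laplace transforms}
\begin{proof}[Proof of (ii)$\Rightarrow$(iii) in Theorem \ref{thm:classification}]
Fix $\mu_0 \in C$. Let $\P^\mu$ be the law under which the input path $Y$ has drift $\mu$, and let $\Lambda$ be the output. We compute in two ways the density of the $\P^\mu$-law of $(\Lambda_1,\Lambda_2)$ with respect to its $\P^{\mu_0}$-law.

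By Cameron-Martin and non-anticipation, the density is a constant times
$$ \E^{\mu_0}\left( e^{\langle\mu-\mu_0,Y_2\rangle} \ \middle| \ \Lambda_1 = x', \ \Lambda_2 = x \right).$$
By the Markov property, it is $\varphi_\mu(x)/\varphi_{\mu_0}(x)$ times a positive function of $(\mu,x')$. Almost surely, the two expressions agree for all $\mu$ in a countable dense subset of $C$.

Fix a typical $x'$, and recall that the transition densities are positive. For Lebesgue-almost every $x$, the conditional law $\pi^x$ of $Y_2$ then satisfies
$$ \varphi_{\mu_0}(x)\int e^{\langle\mu-\mu_0,y\rangle}\pi^x(dy) = Z(\mu)\varphi_\mu(x)$$
for these $\mu$, with $Z(\mu)>0$ independent of $x$. The function $\varphi_\mu(x)$ is continuous on $C\times\afrak$, so the identity extends to all $\mu \in C$. The continuity theorem for Laplace transforms provides $D^x$ for the remaining values of $x$.
\end{proof}

\subsection{Operators in one variable}
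Let $V_0(s) = \sum_{a\in A}c_ae^{-as}$, where $A \subset (0,\infty)$ is finite and non-empty and $c_a>0$. Put $H_0 := \half\partial_s^2 - V_0$. We use two classical solutions of $H_0F = \half m^2F$.

The first is the \emph{recessive solution} $\kappa_m$. Let $\kappa_0>0$ be the solution for $m=0$ that vanishes at $-\infty$. It satisfies $\kappa_0'/\kappa_0 \sim \sqrt{2V_0}$ there. The Volterra equation
$$ \frac{\kappa_m}{\kappa_0}(s) = 1 + m^2\int_{-\infty}^s \frac{ds'}{\kappa_0(s')^2}\int_{-\infty}^{s'}\kappa_0\kappa_m $$
defines $\kappa_m$ as an entire function of $m^2$. As $s\to-\infty$ we have $\kappa_m/\kappa_0 \to 1$, locally uniformly in $m$. At $-\infty$, the functions $\kappa_m$ and $\kappa_m'$ decay doubly exponentially, and all solutions not proportional to $\kappa_m$ grow doubly exponentially. For real $m>0$, the function $\kappa_m$ is a positive multiple of the function \eqref{eq:phi} attached to $V_0$, so it is of order $e^{ms}$ at $+\infty$.

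The second is the \emph{series solution}
$$ j_m(s) := \sum_{\lambda\in\N A}q_\lambda(m)e^{(m-\lambda)s}, \qquad q_0 = 1, \qquad \tfrac12\left( (m-\lambda)^2 - m^2 \right)q_\lambda = \sum_{a\in A}c_aq_{\lambda-a},$$
where $\N A$ is the monoid generated by $A$. The recursion divides by a quantity of order $\lambda^2$. Hence the series converges for all $s$, and is meromorphic in $m$. The Wronskian of $j_{-m}$ and $j_m$ is $2m$, and so
$$ \kappa_m = \bc(m)j_m + \bc(-m)j_{-m}$$
for a meromorphic function $\bc \not\equiv 0$.

Let $\Ec$ be the space of finite sums $\sum_\lambda\rho_\lambda(m)\kappa_{m+\lambda}(s)$, with real shifts $\lambda$ and with coefficients $\rho_\lambda$ meromorphic on $\C$. Let $U(s)$ be a finite sum of real exponentials with positive coefficients.

\begin{definition}
We call $U$ elastic if $U\kappa_m \in \Ec$. In that case $U\Ec \subset \Ec$.
\end{definition}

This is a bispectrality condition, of the kind introduced by Duistermaat and Gr\"unbaum \cite{DG}.

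The exponents in the series $Uj_m$ have the form $m+\lambda$ with $\lambda\in E$, where $E := \{\text{exponents of } U\} - \N A$. The set $E$ is locally finite and bounded above. Solving term by term, we get a series $Q^+_{m,\sigma}$ with the same exponents such that $(H_0-\half\sigma^2)Q^+_{m,\sigma} = Uj_m$. It converges for the same reason as $j_m$. It is meromorphic in $(m,\sigma^2)$, the new denominators being $(m+\lambda)^2-\sigma^2$. Put
$$ Q_{m,\sigma} := \bc(m)Q^+_{m,\sigma} + \bc(-m)Q^+_{-m,\sigma}, \qquad \text{so that} \qquad \left( H_0-\tfrac12\sigma^2 \right)Q_{m,\sigma} = U\kappa_m .$$

\begin{lemma}
\label{lemma:residues}
Suppose that $Q_{m,\sigma}$ grows at most exponentially at $-\infty$, for all $(m,\sigma)$ in a dense subset of a non-empty open set of $\R^2$. Then $U$ is elastic.
\end{lemma}
\begin{proof}
For these parameters, the equation shows that $Q'_{m,\sigma}$ also grows at most exponentially. Hence
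\begin{equation}
\label{eq:wronskian}
\left( Q'_{m,\sigma}\kappa_\sigma - Q_{m,\sigma}\kappa'_\sigma \right)(s) = 2\int_{-\infty}^s U\kappa_m\kappa_\sigma .
\end{equation}
The left side is meromorphic in $(m,\sigma)$ and the right side is entire. So \eqref{eq:wronskian} holds identically.

By triangularity, there are rational functions $r_\lambda$ such that $Uj_m = \sum_{\lambda\in E}r_\lambda(m)j_{m+\lambda}$ as formal series. Set $r_\lambda=0$ for $\lambda\notin E$. Then, coefficient by coefficient,
$$ Q^+_{m,\sigma} = \sum_{\lambda \in E}\frac{2r_\lambda(m)}{(m+\lambda)^2-\sigma^2}\,j_{m+\lambda}.$$
Take $m$ outside a countable set, so that the following hold for $\lambda\in E\cup(-E)\cup\{0\}$. The numbers $(m+\lambda)^2$ are distinct and non-zero, the functions of $m$ above have no pole at $\pm m$, and $\bc(\pm(m+\lambda))$ is finite and non-zero. The residue of $Q_{m,\sigma}$ at $\sigma^2=(m+\lambda)^2$ is then $-2R_\lambda$, where
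$$ R_\lambda := \bc(m)r_\lambda(m)j_{m+\lambda} + \bc(-m)r_{-\lambda}(-m)j_{-m-\lambda}.$$
By \eqref{eq:wronskian}, the Wronskian of $R_\lambda$ and $\kappa_{m+\lambda}$ vanishes. Thus $R_\lambda = \rho_\lambda(m)\kappa_{m+\lambda}$, with
$$ \rho_\lambda(m) = \frac{\bc(m)r_\lambda(m)}{\bc(m+\lambda)} = \frac{\bc(-m)r_{-\lambda}(-m)}{\bc(-m-\lambda)} .$$
It follows that $r_\lambda=0$ unless $\lambda$ lies in the finite set $E\cap(-E)$. The formal expansions are therefore finite sums, and $U\kappa_m = \sum_\lambda R_\lambda \in \Ec$.
\end{proof}

\begin{lemma}
\label{lemma:integrality}
Let $a := \max A$. If $U$ is elastic and not constant, then $U$ is a polynomial in $e^{as/2}$, and $A \subset \{a,a/2\}$.
\end{lemma}
\begin{proof}
Fix a real $m>0$ which is not a pole of the $\rho_\lambda$. Put $w := \kappa_m'/\kappa_m$ and
$$ \Lc := \kappa_m^{-1}\left( H_0 - \tfrac12m^2 \right)\kappa_m = \tfrac12\partial_s^2 + w\,\partial_s .$$
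Each $\Lc^kU$ is a finite combination of the ratios $\kappa_{m+\lambda}/\kappa_m$. So it stays bounded as $y := e^{as/2} \to 0$.

The function $w$ solves the Riccati equation
$$ w' + w^2 = m^2 + 2y^{-2}\sum_{a'\in A}c_{a'}y^{\delta(a')}, \qquad \delta(a') := 2 - \frac{2a'}{a} \in [0,2).$$
It has the Liouville-Green expansion $w \sim \sum_\epsilon w_\epsilon y^{\epsilon-1}$, with $w_0 = \sqrt{2c_a}$. Here $\epsilon$ runs over the monoid generated by $1$ and the $\delta(a')$. Indeed, let $\tilde w$ be a truncation of the formal solution which solves the equation up to $O(y^M)$. Then $(w-\tilde w)' + (w+\tilde w)(w-\tilde w) = O(y^M)$, and $w+\tilde w$ is positive of order $1/y$. Integrating from $-\infty$ gives $w-\tilde w = O(y^M)$. By the equation, the expansion can be differentiated term by term.

Let $\delta$ be the smallest non-integer among the $\delta(a')$, or $\infty$ if there is none. If $\delta=\delta(a')$ is finite, it is the smallest non-integer $\epsilon$, and $w_\delta = c_{a'}/w_0>0$. Note that
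\begin{equation}
\label{eq:Lpower}
\Lc y^p \sim \frac{a^2p^2}{8}y^p + \frac{ap}{2}\sum_\epsilon w_\epsilon y^{p-1+\epsilon}.
\end{equation}

Write $U$ as a positive combination of powers of $y$. Since $U$ is bounded as $y\to0$, the exponents are nonnegative. Let $p_0$ be the smallest positive one. If $p_0$ were not an integer, the leading term of $\Lc^kU$ would be a non-zero multiple of $y^{p_0-k}$ for every $k\geq1$. This is impossible, so $p_0$ is an integer.

Let $q>p_0$ be the minimum of $p_0+\delta$ and of the non-integer exponents of $U$. Suppose that $q<\infty$. By \eqref{eq:Lpower} and induction, the expansion of $\Lc^kU$ has three properties:
\begin{itemize}
\item its non-zero exponents are at least $p_0-k$;
\item its non-integer exponents are at least $q-k$;
\item if $k<p_0$, the coefficient of $y^{p_0-k}$ is positive.
\end{itemize}
Let $d_k$ be the coefficient of $y^{q-k}$ in $\Lc^kU$. Then
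$$ d_{k+1} = \tfrac{a}{2}w_0(q-k)d_k + d_k',$$
where $d_k'$ collects the contributions of a positive integer exponent $p$ and a non-integer $\epsilon$ with $p+\epsilon=q-k$. We have $p\geq p_0-k$, $\epsilon\geq\delta$ and $q\leq p_0+\delta$. So $d_k'>0$ if $q=p_0+\delta$ and $k<p_0$, while $d_k'=0$ otherwise. Moreover $d_0\geq0$, and $d_0>0$ if $q<p_0+\delta$.

In all cases $d_{p_0}>0$. Since $q$ is not an integer, $d_k\neq0$ for all $k\geq p_0$. For $k>q$, this contradicts the boundedness of $\Lc^kU$. Hence $q=\infty$, which is the assertion.
\end{proof}

\subsection{Expansion along a wall}
Assume (iii). The function $\Psi_\mu(x) := Z(\mu)\varphi_\mu(x)$ extends holomorphically to the tube $C+i\afrak$. The function $Z$ is continuous, and
\begin{equation}
\label{eq:tube}
|\Psi_\mu(x)| \leq \Psi_{\Re\mu}(x) \leq Z(\Re\mu)e^{\langle\Re\mu,x\rangle}.
\end{equation}

The cone generated by $S$ is pointed, since $C\neq\emptyset$. Let $e_0$ be the unit vector on one of its extreme rays, and write $x=se_0+z$ with $z\perp e_0$. Then
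$$ V(x) = V_0(s) + \sum_{\gamma\in\Sigma}U_\gamma(s)e^{-\langle\gamma,z\rangle}.$$
Here $V_0$ collects the exponents on the ray, and $\Sigma$ is the set of projections of the other exponents on $e_0^\perp$. The function $U_\gamma(s)$ is the sum of $c_\beta e^{-\langle\beta,e_0\rangle s}$ over the $\beta\in S$ that project to $\gamma$.

As the ray is extreme, there is a unit vector $e\perp e_0$ such that $[\gamma] := \langle\gamma,e\rangle$ is positive on $\Sigma$. We choose $e$ generic, so that $\gamma\mapsto[\gamma]$ is injective on the monoid $\N\Sigma$.

\begin{proposition}
\label{prop:elastic}
Under (iii), every $U_\gamma$ is elastic for $V_0$.
\end{proposition}
\begin{proof}
Fix $\gamma_*\in\Sigma$. By induction, assume that $U_\gamma$ is elastic for all $\gamma\in\Sigma$ with $[\gamma]<[\gamma_*]$.

\medskip
\emph{Step 1: a complex line of drifts.} For a large parameter $L$, let
$$ \mu = me_0+Re, \qquad R := \frac{5L^2-2Lm+|\gamma_*|^2}{2[\gamma_*]}, \qquad \sigma_\gamma^2 := m^2+2R[\gamma]-|\gamma|^2 \quad (\gamma\in\N\Sigma).$$
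Then $\sigma := \sigma_{\gamma_*}$ satisfies $\sigma^2=(m-L)^2+4L^2$, and has branch points at $m=L(1\pm2i)$. Consider the sets
$$ \Omega := \{ \tfrac14<\Re m<\tfrac74, \ |\Im m|<4 \}, \quad \Omega' := \{ \tfrac12<\Re m<\tfrac32, \ |\Im m|<3 \}, \quad J := [\tfrac12,\tfrac32].$$
On $L\overline\Omega$, we have $\Re m>0$ and $m=O(L)$, while $\Re R$ is positive of order $L^2$. For large $L$, it follows that $\Re\mu\in C$. It also follows that $\langle\beta,\Re\mu\rangle$ is of order $L^2$ for each $\beta\in S$ off the ray. For $m\in LJ$ and fixed $\gamma\neq0$, we take $\sigma_\gamma>0$. Then $\sigma_\gamma-m$ is positive of order $L$.

By the two-constants theorem, there is $\theta\in(0,1]$ such that
\begin{equation}
\label{eq:twoconstants}
\sup_{L\Omega'}|g| \leq \Big( \sup_{LJ}|g| \Big)^\theta
\end{equation}
for every holomorphic $g$ on $L\Omega$ with $|g|\leq1$. By scaling, $\theta$ does not depend on $L$. We first fix $N$ with $\theta N>[\gamma_*]$, and then take any sufficiently large $L$.

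\medskip
\emph{Step 2: expansion for real drifts.} Let $m\in LJ$, and choose an integer $p$ with $p\min_\Sigma[\gamma]\geq N$. In \eqref{eq:phi}, keep the factor coming from $V_0$. Expand the other factor, using
$$ \Big| e^{-t}-\sum_{j<p}\frac{(-t)^j}{j!} \Big| \leq \frac{t^p}{p!} \qquad (t\geq0).$$
For $\beta$ off the ray, the integral $\int_0^\infty e^{-\langle\beta,W_t^{(\mu)}\rangle}dt$ has a finite moment of order $p$. This follows from Minkowski's inequality, since $\langle\beta,\mu\rangle>p|\beta|^2/2$. As $\tau\to+\infty$, we thus obtain
\begin{equation}
\label{eq:expansion}
e^{-R\langle e,z+\tau e\rangle}\,\Psi_\mu(se_0+z+\tau e) = \sum_{\gamma\in\N\Sigma, \ [\gamma]<N}F_\gamma(s)e^{-\langle\gamma,z\rangle}e^{-[\gamma]\tau} + O(e^{-N\tau}),
\end{equation}
uniformly in $m\in LJ$ and locally uniformly in $(s,z)$. Here $F_0$ is a positive multiple of $\kappa_m$. Each coefficient satisfies
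\begin{equation}
\label{eq:growth}
|F_\gamma(s)| \leq \mathrm{const}\cdot e^{ms+M|s|},
\end{equation}
with $M$ independent of $L$.

Insert \eqref{eq:expansion} in the equation $H\Psi_\mu=\half|\mu|^2\Psi_\mu$, read in the sense of distributions in $(s,z)$. Comparing the coefficients of $e^{-[\gamma]\tau}$ gives
\begin{equation}
\label{eq:hierarchy}
\left( H_0-\tfrac12\sigma_\gamma^2 \right)F_\gamma = \sum_{\gamma'\in\Sigma}U_{\gamma'}F_{\gamma-\gamma'},
\end{equation}
where $F_\gamma=0$ for $\gamma\notin\N\Sigma$. For $\gamma\neq0$ and large $L$, this equation has only one solution satisfying \eqref{eq:growth}. Indeed, the difference of two solutions is a multiple of $\kappa_{\sigma_\gamma}$, and $\sigma_\gamma>m+M$.

\medskip
\emph{Step 3: the coefficients are holomorphic.} Fix $s$. By \eqref{eq:tube}, the functions $\phi_k(m) := e^{-Rk}\Psi_\mu(se_0+ke)$, for $k\in\N$, are holomorphic and uniformly bounded on $L\Omega$. Consider the power series
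$$ \Phi(\xi,m) := \prod_{\gamma\in\N\Sigma, \ [\gamma]<N}\left( 1-\xi e^{-[\gamma]} \right)\cdot\sum_{k\geq0}\phi_k(m)\xi^k .$$
Its coefficients are uniformly bounded on $L\Omega$. By \eqref{eq:expansion}, the $k$-th coefficient is $O(e^{-Nk})$ on $LJ$. By \eqref{eq:twoconstants}, it is $O(e^{-\theta Nk})$ on $L\Omega'$. So $\Phi$ is holomorphic on $\{|\xi|<e^{\theta N}\}\times L\Omega'$.

For real $m$, the value $\Phi(e^{[\gamma]},m)$ is $F_\gamma(s)$ times a non-zero constant. Hence $F_\gamma(s)$ extends holomorphically to $L\Omega'$ whenever $[\gamma]\leq[\gamma_*]$. Now divide all the $F_\gamma$ by the scalar $F_0/\kappa_m$. After this normalization, $F_0=\kappa_m$, and these $F_\gamma(s)$ are meromorphic on $L\Omega'$.

\medskip
\emph{Step 4: removing the elastic terms.} The operator $H_0-\half\sigma_\gamma^2$ multiplies $\kappa_{m+\lambda}$ by $\half((m+\lambda)^2-\sigma_\gamma^2)$. For fixed $\lambda$ and $\gamma\neq0$, this is a non-zero polynomial in $m$ when $L$ is large. So if the right side of \eqref{eq:hierarchy} lies in $\Ec$, there is a solution in $\Ec$ with the same shifts. Only finitely many shifts will occur, and they do not depend on $L$. After enlarging $M$, the solution in $\Ec$ satisfies \eqref{eq:growth}.

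By uniqueness and the induction hypothesis, $F_\gamma\in\Ec$ whenever $[\gamma]<[\gamma_*]$. For $\gamma=\gamma_*$, every term on the right of \eqref{eq:hierarchy} lies in $\Ec$, except possibly $U_{\gamma_*}\kappa_m$. Subtracting an element of $\Ec$ from $F_{\gamma_*}$, we obtain a function $F$ such that
$$ \left( H_0-\tfrac12\sigma^2 \right)F = U_{\gamma_*}\kappa_m .$$
It satisfies \eqref{eq:growth} for all but finitely many $m\in LJ$. For each $s$, the value $F(s)$ is meromorphic on $L\Omega'$.

\medskip
\emph{Step 5: monodromy.} Let $Q=Q_{m,\sigma}$ be the series attached to $U=U_{\gamma_*}$. It depends only on $(m,\sigma^2)$. Since $\sigma^2$ is not the square of a polynomial in $m$, none of its denominators vanishes identically on our line. So $Q(s)$ is meromorphic in $m$.

For real $m$, the difference $F-Q$ solves the homogeneous equation and is $o(e^{\sigma s})$ at $+\infty$. It is therefore a multiple of $j_{-\sigma}$. In other words, for all $s$ and $s'$,
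$$ (F-Q)(s)\,j_{-\sigma}(s') = (F-Q)(s')\,j_{-\sigma}(s).$$
Continue this identity along a loop in $L\Omega'$ that winds once around $L(1+2i)$ and not around $L(1-2i)$. The function $F-Q$ returns to itself, while $\sigma$ becomes $-\sigma$. Thus $F-Q$ is also a multiple of $j_\sigma$, and so $F=Q$.

Consequently $Q_{m,\sigma}$ grows at most exponentially at $-\infty$, for every large $L$ and all but finitely many $m\in LJ$. Since $\partial\sigma^2/\partial L=10L-2m>0$, these pairs $(m,\sigma)$ are dense in an open subset of $\R^2$. By Lemma \ref{lemma:residues}, $U_{\gamma_*}$ is elastic.
\end{proof}

\subsection{Recognizing the root system}
\begin{proof}[Proof of (iii)$\Rightarrow$(iv) in Theorem \ref{thm:classification}]
Let $\Pi$ consist of the longest element of $S$ on each extreme ray of the cone generated by $S$. Let $\alpha\in\Pi$, and let $\beta\in S$ be not parallel to $\alpha$. Proposition \ref{prop:elastic} and Lemma \ref{lemma:integrality} give
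\begin{equation}
\label{eq:cartan}
\frac{2\langle\alpha,\beta\rangle}{\langle\alpha,\alpha\rangle} \in -\N .
\end{equation}
If $\langle\alpha,\beta\rangle\neq0$ for some such $\beta$, they also give $S\cap\R\alpha\subset\{\alpha,\alpha/2\}$. The rest is elementary, as in \cite{KT}.

Suppose that some $\beta\in S$ lies on no extreme ray. Then $\langle\alpha,\beta\rangle\leq0$ for all $\alpha\in\Pi$. But $\beta$ is a nonnegative combination of $\Pi$, so $|\beta|^2\leq0$, which is absurd. Hence every exponent is parallel to an element of $\Pi$.

The elements of $\Pi$ lie in an open half-space and have pairwise nonpositive scalar products. So they are linearly independent. By \eqref{eq:cartan}, they form a simple system of a reduced crystallographic root system, which is irreducible of rank $r\geq2$. Every node of its Dynkin diagram has a neighbor. Therefore $\Pi\subset S\subset\Pi\cup\half\Pi$.

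If $S=\Pi$ we are done. Otherwise $\beta/2\in S$ for some $\beta\in\Pi$. Applying \eqref{eq:cartan} to $\beta/2$ shows that $2\langle\alpha,\beta\rangle/\langle\alpha,\alpha\rangle$ is even for every $\alpha\in\Pi$. So each edge at $\beta$ is a double edge, with $\beta$ as its long end. This happens only for the long simple root of type $C_r$, and then $S$ is of type $BC_r$.
\end{proof}

\end{document}
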